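# The fixed-dimension Schoenberg problem is intractable for real and complex matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which functions preserve positive semidefiniteness when applied entrywise to $n\times n$ matrices? Bouthat and Guillot recently answered this for matrices with positive entries, by explicit differential inequalities. We show that no comparable answer exists on two-sided domains, such as Schoenberg's interval $[-1,1]$. Recognizing polynomial preservers is coNP-hard on every real or complex neighbourhood of $0$. On real neighbourhoods we also prove three unconditional obstructions in fixed dimension. For odd $n\ge3$, a criterion in terms of finitely many derivatives must couple $n(n+1)/2$ points, as many as the definition does. For $n=11$, the polynomial preservers of large bounded degree have no semidefinite representation. For $n=4$, rank-one tests do not suffice.

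## 1. Introduction

Let $\mathbb P_n(I)$ be the set of positive semidefinite $n\times n$ matrices with entries in $I\subset\mathbb C$. A function $f$ *preserves* a set of matrices if $f[A]=(f(a_{ij}))\succeq0$ for every $A$ in the set. Throughout, $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and polynomials applied entrywise have real coefficients.

### Previous results

Schoenberg [S] and Rudin [R] proved that the preservers of $\mathbb P_n((-1,1))$ for all $n$ are the power series with nonnegative coefficients. For fixed $n$, Horn and Loewner [H] found necessary conditions, and FitzGerald and Horn [FH] classified the power functions.

Belton, Guillot, Khare and Putinar [BGKP] determined when $\sum_{j<n}c_jx^j+c'x^M$ is a preserver on a complex disc, and showed that rank-one tests suffice for this family. They remarked that an effective characterization in general "looks rather inaccessible". Khare and Tao [KT] determined the possible sign patterns of coefficients on $(0,\rho)$.

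The strongest known result is due to Bouthat and Guillot [BG]. For $0<\rho\le\infty$, a function $f\in C^{2n-2}(0,\rho)$ preserves $\mathbb P_n((0,\rho))$ if and only if, at every $x\in(0,\rho)$,
$$f^{(j)}(x)\ge0\quad(0\le j<n),\qquad \Big[\big(x\tfrac{d}{dx}\big)^{i+j}f(x)\Big]_{i,j=0}^{n-1}\succeq0 .$$
They also remove the smoothness assumption. Their criterion is effective in four senses.

1. For rational polynomials, with $\rho$ rational or infinite, it can be checked in polynomial time. One tests the signs of the derivatives and of the coefficients of the matrix's characteristic polynomial, which are all univariate polynomials.
2. It inspects $f$ at one point at a time.
3. The polynomial preservers of bounded degree form a *spectrahedral shadow*, that is, a linear image of the solution set of a linear matrix inequality. This follows from the sum-of-squares representation of matrix polynomials that are positive semidefinite on an interval.
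4. Given the Horn–Loewner inequalities $f^{(j)}\ge0$, rank-one tests suffice.

To my knowledge, the problem has remained open for $n\ge3$ when negative or complex entries are allowed, as they are in [S], [R] and [BGKP].

### New results

All four properties fail on two-sided domains.

**Theorem 1 (no efficient criterion).** *Fix a neighbourhood $I$ of $0$ in $\mathbb K$, for example $[-1,1]$, $\mathbb R$, a disc, or $\mathbb C$. Given $n$ in unary and the full coefficient list of $f\in\mathbb Q[x]$, it is coNP-hard to decide whether $f$ preserves $\mathbb P_n(I)$.*

**Theorem 2 (no local criterion).** *Let $I$ be a neighbourhood of $0$ in $\mathbb R$, let $n\ge3$ be odd, and let $r\ge0$. There is a polynomial $f$ that does not preserve $\mathbb P_n(I)$ and has the following property. For every set $T\subset\mathbb R$ with $|T|<n(n+1)/2$, some polynomial preserver of $\mathbb P_n(\mathbb R)$ has the same derivatives as $f$, of orders $0,\dots,r$, at every point of $T$.*

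The bound $n(n+1)/2$ is optimal, because a symmetric matrix has at most that many distinct entries.

**Theorem 3 (no semidefinite criterion).** *Let $I$ be a neighbourhood of $0$ in $\mathbb R$. Let $n$ be a prime $\ge11$ or a sufficiently large odd integer. For all large $\Delta$, the cone of polynomials of degree at most $\Delta$ that preserve $\mathbb P_n(I)$ is not a spectrahedral shadow.*

**Theorem 4 (no rank-one criterion).** *Some polynomial preserves $\mathbb P_4([0,1])$ and all rank-one matrices in $\mathbb P_4([-1,1])$, but does not preserve $\mathbb P_4([-1,1])$.*

In Theorem 1 the dimension is part of the input. Theorems 2–4 concern fixed dimensions and use no complexity assumption. I do not prove Theorems 2 and 3 for even $n$.

### Method

We add large positive coefficients to a polynomial, so that any violation of positivity must come from a divided difference at the zeros of a polynomial of the form "odd plus constant". Two further terms confine these zeros to an annulus.

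In the real case, the thinnest possible annulus is attained only by rescalings of $T_n-1$, where $T_n$ is the Chebyshev polynomial. This polynomial has $(n-1)/2$ double zeros. They stay real under perturbation exactly when their discriminants are nonnegative. The remaining tests therefore form an orthant, on which we can prescribe a quadratic form. In this way the preserver problem encodes *copositivity*: the condition $\zeta^TM\zeta\ge0$ for all $\zeta\ge0$.

**Conventions.** $C$ denotes a large absolute constant, which may change from line to line. We write $O^*(Y)$ for a quantity of modulus at most $n^CY$. The elementary, complete and power-sum symmetric polynomials are $e_j,h_j,p_j$.

## 2. Two lemmas

The first lemma is the extension principle of [FH], in the form used in [BGKP] and [KT].

**Lemma 5.** *Let $I=\mathbb K$ or $[0,1]$. If a polynomial $f$ preserves the matrices of rank at most one in $\mathbb P_n(I)$, and $f'$ preserves $\mathbb P_{n-1}(I)$, then $f$ preserves $\mathbb P_n(I)$.*

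*Proof.* Let $u$ be the last column of $A$ divided by $\sqrt{a_{nn}}$, with $u=0$ if $a_{nn}=0$. Then $A-uu^*\succeq0$ has zero last row and column. Apply the Schur product theorem to
$$f[A]=f[uu^*]+\int_0^1(A-uu^*)\circ f'[tA+(1-t)uu^*]\,dt.\qquad\square$$

**Lemma 6.** *Let $N\ge n$, and let $\partial$ consist of the first $n$ and the last $n$ integers in $[0,N]$. For $0\le m\le N$:*

(a) *If $x_j=\sum_{i=1}^nc_iz_i^j$ with $c_i,z_i\in\mathbb C$, then $|x_m|\le(2N+1)^n\max_{j\in\partial}|x_j|$.*

(b) *If $A\in\mathbb P_n(\mathbb C)$, then $A^{\circ m}\preceq(2N+1)^{3n}\sum_{j\in\partial}A^{\circ j}$.*

*Proof.* (a) Induct on $n$. Put $y_j=x_{j+1}-z_nx_j$ if $|z_n|\le1$, and $y_j=x_j-x_{j+1}/z_n$ otherwise. This is a sum of $n-1$ exponentials on $[0,N-1]$, with boundary values at most $2\max_\partial|x_j|$ in modulus. Solving forwards or backwards gives $|x_m|\le\max(|x_0|,|x_N|)+\sum_j|y_j|$, and the bound follows.

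(b) Write $a_{ij}=\langle v_i,v_j\rangle$ with $v_i\in\mathbb C^n$. Put $z_i=\langle v_i,w\rangle$, where $w$ is uniform on the unit sphere of $\mathbb C^n$. Then
$$A^{\circ m}=\binom{m+n-1}{n-1}\,\mathbb E\,(zz^*)^{\circ m}.$$
The binomial coefficient lies in $[1,(2N+1)^n]$. Now apply (a). $\square$

## 3. Localizing the tests

For $z\in(\mathbb K\setminus\{0\})^n$, put $Q_z(t)=\prod_i(t-z_i)$. For $m\in\mathbb Z$, let $H_m(z)$ be the divided difference of $t^m$ at $z_1,\dots,z_n$. Then $H_0=\dots=H_{n-2}=0$, and for $j\ge0$,
$$H_{n-1+j}(z)=h_j(z),\qquad |H_{-1-j}(z)|=\frac{|h_j(1/z_1,\dots,1/z_n)|}{|z_1\cdots z_n|}.\tag{1}$$
For a Laurent polynomial $G=\sum G_mx^m$, define
$$V_G(z)=\sum_mG_m|H_m(z)|^2 .$$
In particular, $V_{x^{n-1}}=1$. If $f=x^LG$ and the $z_i$ are distinct, then
$$V_G(z)=c^*f[zz^*]c,\qquad\text{where }\bar c_i=z_i^{-L}/Q_z'(z_i).\tag{2}$$

Fix $n\ge3$, a set $J\subset\{1,\dots,n-1\}$, numbers $\frac1{2n}\le\alpha\le1\le\beta\le2$ and $0<\nu<1$, and integers $D\ge2n$ and $B\ge2$.

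* A polynomial $F$ is *admissible* if $\deg F\le D$ and $\sum|F_m|\le B$.
* A point $z$ is *inner* if $\alpha e^{\nu}\le|z_i|\le\beta e^{-\nu}$ for all $i$.
* $X(\kappa)$ is the set of $z\in\mathbb K^n$ with $\alpha e^{-\nu}\le|z_i|\le\beta e^{\nu}$ for all $i$, and $|h_j(z)|\le\kappa$ for all $j\in J$.

Let $S=\{0,\dots,n-2\}\cup(n-1+J)$. For positive integers $L,K$, put
$$W=(1+x+\dots+x^{n-1})(\alpha^{2L}x^{-L}+\beta^{-2L}x^L),\qquad \widetilde F=x^L\Big(F+W+K\sum_{m\in S}x^m\Big).$$

**Proposition 7.** *Let $F$ be admissible, $L\ge(nD\nu^{-1}\log_2B)^C$, $0<\kappa<1$, and $K\ge\kappa^{-2}2^{L^C}$.*

(a) *If $V_{F+W}>\kappa$ on $X(\kappa)$, then $\widetilde F$ preserves $\mathbb P_n(\mathbb K)$.*

(b) *If $V_F(z)<-e^{-\nu L}$ at an inner point $z\in X(0)$, then $\widetilde F$ fails to preserve some rank-one matrix in $\mathbb P_n(\mathbb K)$ with entries of modulus less than $4$.*

(c) *Fix $L$ and a compact set of admissible $F$, each with $V_{F+W}>0$ on $X(0)$. For large $K$, all the corresponding $\widetilde F$ preserve $\mathbb P_n(\mathbb K)$.*

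*Proof.* Put $N=L+n-1$. We prove (a) in four steps.

*Step 1: $\widetilde F'$ preserves $\mathbb P_{n-1}(\mathbb K)$.* The coefficients of $x^{1-L}(x^LF)'$ have total modulus at most $2LB$. The rest of $\widetilde F'$ has nonnegative coefficients. Its coefficient of $x^{L-1+j}$ is at least $K$ for $0\le j\le n-2$, and at least $4^{-L}$ for $L\le j\le N$.

For $A\in\mathbb P_{n-1}(\mathbb K)$ and $0\le m\le D$, Lemma 6(b) applied to $A/16$ gives
$$A^{\circ m}\preceq16^D(2N+1)^{3n}\Big(\sum_{j=0}^{n-2}A^{\circ j}+16^{-L}\sum_{j=L}^NA^{\circ j}\Big).$$
Our hypotheses give $2LB\,16^D(2N+1)^{3n}\le\min(K,4^L)$. Taking the Schur product with $A^{\circ(L-1)}$ proves the claim.

*Step 2: a violating sequence.* Suppose $\widetilde F$ does not preserve $\mathbb P_n(\mathbb K)$. By Lemma 5 it fails at some $zz^*$, and we may take the $z_i$ distinct and nonzero. So there is a sequence $x_m=\sum_ic_iz_i^m$, $m\in\mathbb Z$, with
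$$\sum_m(F_m+W_m)|x_m|^2+K\sum_{m\in S}|x_m|^2<0.\tag{3}$$
Normalize it by $\max_{0\le m\le D}|x_m|=1$, and put $\tau=\sqrt{B/K}$. Then
$$|x_m|\le\tau\ \ (m\in S),\qquad |x_{L+j}|\le\sqrt B\,\beta^L,\quad|x_{-L+j}|\le\sqrt B\,\alpha^{-L}\ \ (0\le j<n).\tag{4}$$
Put $\lambda=4^{-D}(2N+1)^{-n}$. Lemma 6(a), applied to $4^{-m}x_m$, gives $\lambda\le\max(\tau,|x_{n-1}|,\sqrt B\,2^{-L})$. The first and third numbers are smaller than $\lambda$. Hence $|x_{n-1}|\ge\lambda$.

*Step 3: locating the nodes.* The Hankel matrix $(x_{i+j})_{i,j=0}^{n-1}$ has entries of modulus at most $1$, and at most $\tau$ above the antidiagonal. Its determinant therefore has modulus at least $\lambda^n-n!\,\tau\ge\lambda^n/2$.

The sequence $x$ satisfies the recurrence with characteristic polynomial $Q_z$. By Cramer's rule, the coefficients of $Q_z$ have modulus at most $2\,n!\,\lambda^{-n}$. Thus $|z_i|\le Z:=1+2\,n!\,\lambda^{-n}$.

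Write $Q_z(t)/(t-z_i)=\sum_{j<n}q_{ij}t^j$. Then $q_{i,n-1}=1$, $\sum_j|q_{ij}|\le(1+Z)^n$, and
$$\sum_jq_{ij}x_{m+j}=c_iQ_z'(z_i)z_i^m .$$
Taking $m=0$ gives $|c_iQ_z'(z_i)|\ge\lambda-(1+Z)^n\tau\ge\lambda/2$. Taking $m=\pm L$ and using (4) then gives
$$\max\big(|z_i|/\beta,\ \alpha/|z_i|\big)^L\le2\lambda^{-1}(1+Z)^n\sqrt B\le e^{\nu L}.$$
The last inequality holds because the middle term has logarithm $O(n^2D+n^3\log L+\log B)$.

*Step 4: conclusion.* Now $\frac1{6n}\le|z_i|\le6$, so the companion matrix of $Q_z$ and its inverse have norm $n^{O(n)}$. For $|m|\le N$, the remainder of $t^m$ modulo $Q_z$ thus has coefficients of modulus at most $2^{L^{O(1)}}$. Its coefficient of $t^{n-1}$ is $H_m(z)$. By (4),
$$|x_m/x_{n-1}-H_m(z)|\le\tau\,2^{L^{O(1)}}\qquad(|m|\le N).$$
By the choice of $K$, (3) and (4) now give $z\in X(\kappa)$ and $V_{F+W}(z)\le\kappa$. This proves (a).

(b) For inner $z$ and $0\le j<n$, (1) bounds both $\beta^{-L}|H_{L+j}|$ and $\alpha^L|H_{-L+j}|$ by $(N+1)^n\alpha^{-n}e^{-\nu L}$. Hence $V_W(z)\le e^{-\nu L}$. Also $H_m(z)=0$ for $m\in S$. So $V_{x^{-L}\widetilde F}(z)<0$. Perturb $z$ to have distinct entries and use (2).

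(c) By compactness, $V_{F+W}>\kappa$ on $X(\kappa)$ for some $\kappa>0$ and all $F$ in the set. Apply (a). $\square$

We will often use that $V_W\ge0$. In proving Theorems 1–3, we rescale the variable by a fixed rational factor. We may thus assume that **$I$ contains every element of $\mathbb K$ of modulus less than $4$**.

## 4. The Chebyshev configuration

In this section $\mathbb K=\mathbb R$, $n=2k+1$, and $J=\{1,3,\dots,n-2\}$. By Newton's identities, the vanishing of $h_j$ for all $j\in J$ is equivalent to the same condition on $e_j$, or on $p_j$. It says that $Q_z$ is an odd polynomial plus a constant.

Put $u_j=\cos(2\pi j/n)$ for $0\le j\le k$. Then
$$T_n(t)-1=2^{n-1}(t-1)\prod_{j=1}^k(t-u_j)^2 .$$
The moduli $|u_j|$ are the numbers $\cos(\pi i/n)$, $0\le i\le k$, in some order. They are at least $n^{-2}$ apart, and the smallest is $a=\sin(\pi/2n)\ge1/n$. The zeros of $T_n'$ are $\pm u_1,\dots,\pm u_k$. For $1\le j\le k$, put
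$$b_j=-\tfrac12T_n''(u_j)=\frac{n^2}{2(1-u_j^2)},\qquad\psi_j(t)=\frac{T_n'(t)}{t^2-u_j^2}.$$
The polynomial $\psi_j$ is even, has degree $n-3$, and satisfies $|\psi_j(u_j)|\ge1$. By Markov's inequality, $T_n$, $\psi_j$ and their derivatives of bounded order are $O^*(1)$ for $|t|\le1+n^{-2}$.

Let $0<\varepsilon\le n^{-C}$, and choose
$$\alpha\in[a-3\varepsilon,a-2\varepsilon],\qquad\beta=1+3\varepsilon,\qquad\nu=\varepsilon.\tag{5}$$
Every $z$ whose moduli lie in $[a-\varepsilon,1+\varepsilon]$ is then inner.

Call $z$ *$\varepsilon$-close* if, up to order and a global sign,
$$z=(1+s,\ \mu_1\pm\sigma_1u_1,\ \dots,\ \mu_k\pm\sigma_ku_k),\qquad |s|,\ |\mu_j-u_j|,\ \sigma_j^2\le\varepsilon .$$
We write $\xi_j=\sigma_j^2$. Neither the order nor the global sign affects $V_G(z)$.

**Lemma 8 (rigidity).** *If $\kappa\le\varepsilon2^{-n^C}$, then every $z\in X(\kappa)$ is $O^*(\varepsilon)$-close.*

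*Proof.* For odd $j<n$, every monomial in the expression of $e_j$ or $p_j$ in terms of $h_1,\dots,h_j$ has a factor of odd index. So $|e_j|,|p_j|\le2^{n^{O(1)}}\kappa$. Put $P(t)=\prod_i(1-t/z_i)$ and $\Psi_j(t)=\int_0^t\psi_j$. It follows that
$$\|P(t)+P(-t)-2\|_{C^2[-2,2]}<\varepsilon,\qquad\Big|\sum_i\Psi_j(z_i)\Big|<\varepsilon.\tag{6}$$
We use only (6) and $a-6\varepsilon<|z_i|<1+6\varepsilon$. By a limiting argument, we may therefore assume $|z_1|<\dots<|z_n|$.

*The signs.* By (6), $P(t)$ and $P(-t)$ are never both negative for $0\le t\le2$. Both are positive at $0$. Hence $z_1,z_2$ have the same sign, as do $z_3,z_4$, and so on. Moreover, $P(t)$ and $P(-t)$ are both positive for $|z_{2l}|<t<|z_{2l+1}|$.

We claim that $z_{2l}$ and $z_{2l+1}$ have opposite signs. Otherwise we may assume both are positive. On $[z_{2l},z_{2l+1}]$ the function $P_-(t)=P(-t)$ is positive and log-concave. It is at least $1$ at both endpoints, and hence throughout. At an interior maximum of $P$, (6) gives $|P_-'|<\varepsilon$ and $P_-''>-\varepsilon$. So $(\log P_-)''>-2\varepsilon$ there. But $(\log P_-)''=-\sum_i(t+z_i)^{-2}\le-n/16$, a contradiction.

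Consequently the step function $\varsigma(t)=\sum_{|z_i|>t}\operatorname{sgn}z_i$ takes only the values $0,\pm1$.

*The positions.* We use the duality argument familiar from Markov's $L$-moment problem. Let $\varsigma_0$ be the corresponding step function for the zeros of $T_n-1$. It equals $\operatorname{sgn}T_n'$ almost everywhere on $(0,1)$. Replacing $z$ by $-z$ if necessary, we have $\varsigma(0)=\varsigma_0(0)$. Then $\varsigma=\varsigma_0$ outside $[a-6\varepsilon,1+6\varepsilon]$.

Take the index $j$ with $|u_j|=a$. Since $\sum_i\Psi_j(z_i)=\int_0^\infty\psi_j\varsigma$, (6) gives $|\int_0^\infty\psi_j(\varsigma_0-\varsigma)|<\varepsilon$. On $(a,1)$ we have $\operatorname{sgn}\psi_j=\varsigma_0$ and $|\varsigma|\le1$, so the integrand is nonnegative there. Hence
$$\int_a^1|T_n'|\,|\varsigma-\varsigma_0|=O^*(\varepsilon).$$

The formula $T_n'(\cos\theta)=n\sin n\theta/\sin\theta$ shows that, on $[0,1]$, $|T_n'(t)|$ is at least the distance from $t$ to the zeros of $T_n'$. So for each $j\ge1$, there are points on both sides of $|u_j|$, within $O^*(\sqrt\varepsilon)$ of it, where $\varsigma=\varsigma_0$. Comparing jumps, at least two nodes lie within $O^*(\sqrt\varepsilon)$ of $u_j$. In the same way, one node lies within $O^*(\varepsilon)$ of $1$. This accounts for all $n$ nodes.

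Finally, expand the second inequality of (6) by Taylor's formula at the zeros of $T_n-1$. This gives
$$\psi_j(1)s+2\psi_j(u_j)(\mu_j-u_j)=O^*(\varepsilon).$$
So $\mu_j-u_j=O^*(\varepsilon)$. $\square$

For real $z$, the number $V_\Phi(z)$ is the divided difference of $\Phi(tt')$ at $z$ in both variables. This defines $V_\Phi$ for all sufficiently smooth $\Phi$. Put $\widehat V_\Phi=4^{1-n}V_\Phi$. A *product* means one of the numbers $u_iu_j$ with $0\le i,j\le k$. Let $U,U'$ be independent and uniform on $[-1,1]$.

**Lemma 9.** *Let $z$ be $\varepsilon$-close, with $\varepsilon\le n^{-C}$. Take norms of $\Phi$ on the $5\sqrt\varepsilon$-neighbourhood of the products.*

(a) *We have $\widehat V_\Phi(z)=O^*(\|\Phi\|_{C^2})$.*

(b) *Let $\ell\in\{6,8\}$. Suppose that at each product $y\ne1$,*
$$\Phi(x)=\frac{w(y)\,y^{1-\ell}}{\ell(\ell-1)}(x-y)^\ell+O(|x-y|^{\ell+1}).$$
*Then*
$$\widehat V_\Phi(z)=\frac{1+O^*(\sqrt\varepsilon)}{n^4}\,\Phi((1+s)^2)+\sum_{i,j=1}^k\frac{w(u_iu_j)}{b_ib_j}\,\mathbb E(\sigma_iU+\sigma_jU')^{\ell-2}+O^*\big(\|\Phi\|_{C^{\ell+1}}\varepsilon^{(\ell-1)/2}\big).$$

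*Proof.* Let $Q_j$ be $2^{n-1}Q_z$ with the linear factors for the nodes near $u_j$ removed. The divided difference of a function $g$ at $z$, multiplied by $2^{1-n}$, equals
$$(g/Q_0)(1+s)+\sum_{j=1}^k\mathbb E\,(g/Q_j)'(\mu_j+\sigma_ju_jU).$$
At the points that occur here, $Q_0=n^2(1+O^*(\sqrt\varepsilon))$ and $Q_j=-b_j(1+O^*(\sqrt\varepsilon))$ for $j\ge1$. Also $Q_j'/Q_j=O^*(1)$. Applying the formula in both variables gives (a).

For (b), the term with indices $(0,0)$ is the first one displayed. In the other terms, the factors $\Phi$ and $\Phi'$ are small enough to enter the error. What remains is
$$\sum_{i,j\ge1}\mathbb E\,\frac{tt'\,\Phi''(tt')}{Q_i(t)Q_j(t')},\qquad t=\mu_i+\sigma_iu_iU,\quad t'=\mu_j+\sigma_ju_jU'.$$
Now substitute $tt'-u_iu_j=u_iu_j(\sigma_iU+\sigma_jU')+O(\varepsilon)$. $\square$

We have
$$\mathbb E(\sigma_iU+\sigma_jU')^4=\tfrac15\xi_i^2+\tfrac23\xi_i\xi_j+\tfrac15\xi_j^2.\tag{7}$$
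Given a symmetric $d\times d$ matrix $M$, put $\Omega_{ij}=\frac32M_{ij}$ for $i\ne j$, and $\Omega_{ii}=\frac{15}{16}\big(M_{ii}-\frac25\sum_{j\ne i}\Omega_{ij}\big)$. Then
$$\sum_{i,j=1}^d\Omega_{ij}\,\mathbb E(\sigma_iU+\sigma_jU')^4=\sum_{i,j=1}^dM_{ij}\xi_i\xi_j=:M(\xi).\tag{8}$$
To prescribe the weights $w(u_iu_j)$ independently, we need distinct products.

**Lemma 10.** *Let $1\le i\le j\le d$ and $0\le p\le q\le k$, with $(p,q)\ne(i,j)$.*

(a) *If $n\ge Cd^3$, then $|u_iu_j-u_pu_q|\ge n^{-5}$.*

(b) *If $n\ge11$ is prime and $d=5$, then $u_iu_j\ne u_pu_q$.*

*Proof.* (a) Suppose not. Write $|u_p|=\cos(\pi p'/n)$ and $|u_q|=\cos(\pi q'/n)$ with $0\le p',q'\le k$, and put $i'=2i$, $j'=2j$. The logarithms of the two products differ by at most $n^{-4}$. This forces $p',q'\le4d$. Expanding $-\log\cos$ gives
$$\Big|\frac{\pi^2}{2n^2}(i'^2+j'^2-p'^2-q'^2)+\frac{\pi^4}{12n^4}(i'^4+j'^4-p'^4-q'^4)+O\Big(\frac{d^6}{n^6}\Big)\Big|\le n^{-4}.$$
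For $n\ge Cd^3$, the first integer in parentheses must vanish, and then so must the second. Thus $\{i',j'\}=\{p',q'\}$, a contradiction.

(b) Read indices modulo $n$ and up to sign, so that $2u_iu_j=u_{i+j}+u_{i-j}$. Up to scaling, the only rational linear relation among $u_0,\dots,u_k$ is $u_0+2\sum_{l\ge1}u_l=0$, which has at least six terms. So $u_iu_j$ determines the multiset $\{\pm(i+j),\pm(i-j)\}$. This determines $\{\pm2i,\pm2j\}$, and hence $\{i,j\}$. $\square$

## 5. Proof of Theorem 1

Let $\Gamma$ be a graph on $d$ vertices, with adjacency matrix $A_\Gamma$ and clique number $\operatorname{cl}(\Gamma)$. Let $1\le r<d$. Deciding whether $\operatorname{cl}(\Gamma)\le r$ is coNP-complete. Put
$$M=(1-1/r)\mathbf 1\mathbf 1^T-A_\Gamma .$$
By the Motzkin–Straus theorem [MS], the minimum of $M(\zeta)$ over probability vectors $\zeta$ is $1/\operatorname{cl}(\Gamma)-1/r$. So $M$ is copositive if $\operatorname{cl}(\Gamma)\le r$. Otherwise $M(\zeta)\le-d^{-2}$ for some probability vector $\zeta$.

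We will take $n$ polynomial in $d$, and set $\varepsilon=n^{-4C_*}$ and $\kappa=\varepsilon^32^{-n^C}$. Here $C_*$ is a large absolute integer, chosen last; the constants in $O^*$ do not depend on it. In polynomial time we will construct $J$, rational numbers $\alpha,\beta,\nu$ with $\nu\ge\varepsilon^2$, and $F\in\mathbb Q[x]$, with these properties:

* **(Y)** If $M$ is copositive, then $V_F\ge-O^*(\varepsilon^{5/2})$ on $X(\kappa)$.
* **(N)** Otherwise, $V_F(z)\le-n^{-C}\varepsilon^2$ at some inner $z\in X(0)$, with $C$ independent of $C_*$.

These properties prove the theorem. Apply Proposition 7 to $F+\varepsilon^{9/4}x^{n-1}$, taking $L$ large enough that also $e^{-\nu L}\le\varepsilon^3$. Both $L$ and $\log K$ can be chosen polynomial in $n$. The resulting polynomial is computable in polynomial time. It preserves $\mathbb P_n(\mathbb K)$ in case (Y), and it does not preserve $\mathbb P_n(I)$ in case (N).

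### The real case

Take an odd $n\ge Cd^3$ of size $O(d^3)$, with $J$ as in Section 4 and rational parameters (5). Fix a $C^7$ piecewise polynomial $\chi$, defined over $\mathbb Q$, that equals $1$ near $0$ and is supported in $[-\frac12,\frac12]$. Put
$$\Phi(x)=\sum_{1\le i\le j\le d}\frac{b_ib_j\Omega_{ij}}{30(u_iu_j)^5}(x-u_iu_j)^6\,\chi\big(n^5(x-u_iu_j)\big).$$
Then $\|\Phi\|_{C^7}=O^*(1)$. Lemmas 8, 9(b) and 10(a), together with (8), give $\widehat V_\Phi=M(\xi)+O^*(\varepsilon^{5/2})$ on $X(\kappa)$.

The Bernstein polynomial of $\Phi$ of degree $D$ on $[-2,2]$ has $C^2$ error $O(D^{-1/2}\|\Phi\|_{C^3})$. So in polynomial time we can compute $F\in\mathbb Q[x]$ with $\|4^{n-1}F-\Phi\|_{C^2[-2,2]}\le\varepsilon^3$. By Lemma 9(a),
$$V_F(z)=M(\xi)+O^*(\varepsilon^{5/2})\qquad(z\in X(\kappa)).\tag{9}$$
Since $\xi\ge0$, this proves (Y).

For (N), take a probability vector $\zeta$ with $M(\zeta)\le-d^{-2}$, and put $\zeta_j=0$ for $j>d$. Define the odd polynomial
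$$R(t)=\sum_{j=1}^db_ju_j\zeta_j\,\frac{t\,\psi_j(t)}{\psi_j(u_j)},$$
which has degree at most $n-2$. For $0<\theta\le\varepsilon$, let $z$ list the zeros of $T_n+\theta R-1$. At $t=u_j+y$, with $j\ge1$ and $y$ small, this polynomial equals
$$b_j(\theta u_j^2\zeta_j-y^2)+O^*(|y|^3+\theta|y|).$$
It is nonnegative at $y=0$ and negative at $y=\pm n^C\sqrt\theta$. So it has two real zeros near $u_j$, counted with multiplicity, and both satisfy $y^2=\theta u_j^2\zeta_j+O^*(\theta^{3/2})$. For $j>d$ they satisfy $y=O^*(\theta)$; this includes the index with $|u_j|=a$. The last zero is $1+O^*(\theta)$.

Thus, for $\theta=n^{-C}\varepsilon$, the point $z$ is inner and lies in $X(0)$. Lemma 8 gives $\mu_j-u_j=O^*(\varepsilon)$, so $\xi_j=\theta\zeta_j+O^*(\varepsilon^{3/2})$. Now (9) gives $V_F(z)\le-\theta^2d^{-2}+O^*(\varepsilon^{5/2})$, which proves (N).

### The complex case

We first reduce to circulant graphs of odd order. Hardness of the clique problem for circulant graphs is due to Codenotti, Gerace and Vigna [CGV]; we include a short proof of the form we need.

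Put $g_i=i+(3d^2+1)i^2+(3d^2+1)^2i^3$ for $1\le i\le d$, and let $n=6g_d+1$. A sum of three of the $g_i$, taken modulo $n$, determines the first three power sums of the indices, and hence their multiset. Consider the circulant graph on $\mathbb Z/n$ with connection set $\{g_i-g_j:ij\text{ an edge of }\Gamma\}$. It contains a copy of $\Gamma$.

Suppose two neighbours $g_i-g_j$ and $g_p-g_q$ of $0$ are adjacent. Uniqueness of triple sums shows that either $i=p$ and $jq$ is an edge, or $j=q$ and $ip$ is an edge. So the nonzero members of a clique through $0$ all share their first index, or all share their second. They therefore give a clique of the same size in $\Gamma$, and the two graphs have the same clique number.

We may thus assume that $d=n=2k+1$ and that $M$ is circulant. Let $\omega=e^{2\pi i/n}$, and let $\lambda_l=\lambda_{-l}$ be the eigenvalue of $M$ on $(\omega^{jl})_j$. Choose
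$$J=\{1,\dots,k\},\qquad\alpha=1-3\varepsilon^{3/2},\qquad\beta=1+2\varepsilon,\qquad\nu=\varepsilon^{3/2},$$
$$F(x)=n\,x^{n-1}\Big(\lambda_0(1-x^n)^2+2\sum_{l=1}^k\lambda_lx^{n-l}\Big).$$
In $F$, each $\lambda_l$ is rounded to a rational number within $\varepsilon$.

Let $z\in X(\kappa)$, and write $Q_z(t)=t^n-q(t)$ with $q(t)=\sum_{l<n}q_lt^l$. By Newton's identities, $p_1,\dots,p_k$ and $q_{k+1},\dots,q_{n-1}$ have modulus at most $\varepsilon^3$. Since $|z_i|=1+O(\varepsilon)$, we have $p_{-l}=\overline{p_l}+O^*(\varepsilon)=O^*(\varepsilon)$ for $1\le l\le k$. The identity
$$Q_z(t)/Q_z(0)=\exp\Big(-\sum_{l\ge1}p_{-l}t^l/l\Big)$$
then gives $q_1,\dots,q_k=O^*(\varepsilon)$.

Rotating $z$ does not change $V_F$, so we may assume $q_0>0$. Then $q_0=1+O^*(\varepsilon)$. By Rouché's theorem, we can label the zeros so that $z_j=\omega^j+O^*(\varepsilon)$. In this case define
$$\xi_j:=|z_j|^{2n}-1=|q(z_j)|^2-1=q_0^2-1+2\operatorname{Re}\sum_{l=1}^kq_l\omega^{jl}+O^*(\varepsilon^2).\tag{10}$$

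Expand $\sum_mh_mt^m=(1-\sum_lq_lt^{n-l})^{-1}$, and use $2(n-k)>n$. Up to errors $O^*(\varepsilon^3)$, we get $h_{n-l}=q_l$ for $0\le l\le k$, and $h_{2n}=q_0^2$. By Parseval's identity,
$$V_F(z)=n\Big(\lambda_0(q_0^2-1)^2+2\sum_{l=1}^k\lambda_l|q_l|^2\Big)+O^*(\varepsilon^3)=M(\xi)+O^*(\varepsilon^3).\tag{11}$$
On $X(\kappa)$ we have $-O^*(\varepsilon^{3/2})\le\xi_j\le O^*(\varepsilon)$. So (11) proves (Y).

For (N), take $q_l=0$ for $l>k$. By Fourier inversion, choose $q_0>0$ and $q_1,\dots,q_k$ so that the main term of (10) equals $\varepsilon\zeta_j$. Then $q_0-1,q_1,\dots,q_k$ are $O(\varepsilon)$, so (10) and (11) hold for the zeros $z$ of $t^n-q(t)$. By (10), $z$ is an inner point of $X(0)$. By (11), $V_F(z)\le-\varepsilon^2n^{-2}+O^*(\varepsilon^3)$. This proves (N), and with it Theorem 1. $\square$

## 6. Proofs of Theorems 2 and 3

Return to the setting of Section 4, with $n$ fixed. Constants may now depend on $n$.

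A monic real polynomial of degree $n$ near $2^{1-n}(T_n-1)$ factors uniquely as
$$(t-1-s)\prod_{j=1}^k\big((t-\mu_j)^2-\xi_ju_j^2\big),$$
with $s$, $\mu_j-u_j$ and $\xi_j$ small. The parameters $(s,\mu,\xi)$ are analytic local coordinates. All the zeros are real exactly when $\xi\ge0$.

The equations $p_l=0$, $l\in J$, have Jacobian $(2l\,u_j^{l-1})$ with respect to $\mu$. This matrix is invertible, because the $u_j^2$ are distinct. So $v=(s,\xi)$ is an analytic coordinate system on the solution set. For every Laurent polynomial $G$, the function $V_G=\sum G_mH_m^2$ is analytic in $v$ near $0$. A point with $\xi\ge0$ is $O(|v|)$-close.

By Lemma 8, choosing $\varepsilon$ small in (5) puts $X(0)$ inside any prescribed neighbourhood of $v=0$, up to order and sign. Conversely, all sufficiently small $v$ with $\xi\ge0$ give inner points of $X(0)$.

### Proof of Theorem 2

*A strictly convex function.* By Hermite interpolation, choose a polynomial $F_0$ satisfying the hypothesis of Lemma 9(b) with $\ell=6$ and $w\equiv1$, and with $F_0(x)=(x-1)^2+O(|x-1|^3)$ at $1$. By (7), for $\xi\ge0$,
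$$\widehat V_{F_0}=\frac{4s^2}{n^4}+\frac25\Big(\sum_j\frac1{b_j}\Big)\Big(\sum_j\frac{\xi_j^2}{b_j}\Big)+\frac23\Big(\sum_j\frac{\xi_j}{b_j}\Big)^2+O(|v|^{5/2}).$$
So $V_{F_0}$ has zero gradient and positive definite Hessian at $v=0$.

The functions $h_2,h_4,\dots,h_{n-1},h_n$ are also coordinates on the solution set, and none vanishes at $v=0$. Indeed, $h_n=z_1\cdots z_n$. For $2j<n$, the value of $h_{2j}$ at $v=0$ is the same as for the zeros of $T_n$. It therefore equals $h_j$ evaluated at the squares of the positive zeros of $T_n$.

Hence $Y=(h_2^2,h_4^2,\dots,h_{n-1}^2,h_n^2)$ is a local coordinate system, and $V_{F_0}$ is strictly convex on a small ball in these coordinates. Choose $\varepsilon$ so that $X(0)$ lies in this ball.

*A generic point.* There is an inner point $z^\circ\in X(0)$ whose $n(n+1)/2$ pairwise products $z_i^\circ z_j^\circ$, $i\le j$, are distinct. To see this, take $s=0$ and $\sigma_j=5^jt$ with $t>0$ small. The nodes are $1$ and $u_j(1\pm5^jt+O(t^2))$. By uniqueness of base-5 expansions with digits $-2,\dots,2$, the pairwise products have distinct logarithmic derivatives at $t=0$, except where that derivative is zero. The exceptional ones tend to the distinct numbers $u_0^2,\dots,u_k^2$.

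By (1), every affine function of $Y$ has the form $V_G$ for a polynomial $G$. Subtracting the tangent plane of $V_{F_0}$ at $z^\circ$ therefore gives a polynomial $F_1$ with $V_{F_1}\ge0$ on $X(0)$. Equality holds only at $z^\circ$, up to order and sign.

*Repairing a violation away from $T$.* Let $2\gamma$ be the least distance between two pairwise products of $z^\circ$. If $|T|<n(n+1)/2$, one of them, say $y$, is at distance at least $\gamma$ from $T$. Let $P_y$ be the Lagrange polynomial that vanishes at all the others. By (2), we can scale it so that $V_{P_y}(z^\circ)=1$. Put
$$G_T(x)=P_y(x)\prod_{t\in T}\Big(1+\frac{x-y}{y-t}\Big)^{r+1}.$$
Then $V_{G_T}(z^\circ)=1$, and $G_T$ vanishes to order at least $r+1$ on $T$. Its degree and coefficients are bounded independently of $T$.

So $V_{G_T}\ge\frac12$ on a neighbourhood of $z^\circ$ independent of $T$. On the rest of $X(0)$, $V_{F_1}$ is bounded below by a positive constant. Hence there are $\theta,\eta>0$ with $V_{F_1+\theta G_T}\ge2\eta$ on $X(0)$ for all $T$.

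Put $F=F_1-\eta x^{n-1}$, so that $V_F(z^\circ)=-\eta$. Choose $D,B$ so that $F$ and all $F+\theta G_T$ are admissible. Take $L$ as in Proposition 7, with $e^{-\nu L}<\eta$, and then take $K$ large. By Proposition 7(b), $f=\widetilde F$ does not preserve $\mathbb P_n(I)$. By Proposition 7(c), applied to the closure of the family $\{F+\theta G_T\}$, every $f+\theta x^LG_T$ preserves $\mathbb P_n(\mathbb R)$. This polynomial agrees with $f$ through order $r$ on $T$. $\square$

### Proof of Theorem 3

We use two published facts. Linear sections, linear images and closures of spectrahedral shadows are spectrahedral shadows; for closures, see [GN]. The cone of copositive $5\times5$ matrices is not a spectrahedral shadow [BKT, Corollary 3.18].

*A function with a flat minimum.* Choose $F_0$ as in the previous proof, but with $\ell=8$. For small $v$ with $\xi\ge0$, Lemma 9(b) gives $V_{F_0}\ge c|v|^3$ for some $c>0$. It also gives $V_{F_0}=O(|\xi|^3)$ when $s=0$. Fix $\varepsilon$ so that the lower bound holds throughout $X(0)$.

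Let $E_L$ be the Hermite interpolant that matches the derivatives of $W$ of orders $0,\dots,8$ at all products. Its degree is bounded independently of $L$. Every product $y$ satisfies $\alpha^2<|y|<\beta^2$. So, as $L\to\infty$, $W\to0$ in $C^9$ on a fixed neighbourhood of the products, and $E_L\to0$.

Lemma 9(b), with $\ell=8$ and $w=0$, now gives $|V_{W-E_L}|\le o(1)|v|^3$ on a neighbourhood of $0$ in $X(0)$ that is independent of $L$. On the rest of $X(0)$, we have $V_W\ge0$, and $V_{E_L}\to0$ uniformly. Hence, for large $L$, the Laurent polynomial $G=F_0-E_L+W$ satisfies
$$V_G\ge\tfrac c2|v|^3\ \text{ on }X(0),\qquad V_G=O(|\xi|^3)\ \text{ when }s=0.\tag{12}$$

*Prescribing the Hessian.* Let $M$ be a symmetric $5\times5$ matrix. By Lemma 10 and Hermite interpolation, we can apply Lemma 9(b) with $\ell=6$ and the following data: $w(u_iu_j)=4^{1-n}b_ib_j\Omega_{ij}$ for $1\le i,j\le5$, $w=0$ at the other products, and a zero of order $7$ at $1$. By (8), this gives a polynomial $F_M$, of degree bounded independently of $M$, with
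$$V_{F_M}=M(\xi)+O(|v|^3).$$
Here the error $O(|v|^{5/2})$ from Lemma 9 improves to $O(|v|^3)$ by analyticity.

Choose $D\ge2n$ bounding the degrees of $F_0,E_L,F_M$, and choose $B$ so that all small perturbations of $F_0$ of degree at most $D$ are admissible. Then fix $L$ large enough for Proposition 7 and (12).

If $M$ is copositive, (12) gives $V_{G+\theta F_M}\ge0$ on $X(0)$ for small $\theta>0$. By Proposition 7(c), for every small $\eta>0$ there is a $K$ such that
$$f_\eta=x^L\Big(G+\theta F_M+\eta x^{n-1}+K\sum_{m\in S}x^m\Big)$$
preserves $\mathbb P_n(\mathbb R)$. Its degree is $2L+n-1$, independently of $M$ and $\eta$.

*Recovering the copositive cone.* Let $\Delta\ge2L+n-1$, and let $\mathcal C$ be the cone of preservers of $\mathbb P_n(I)$ of degree at most $\Delta$. Let $\pi(f)$ be the function $V_{x^{-L}f}$, restricted to $s=0$, $\xi_j=0$ for $j>5$, and $(\xi_1,\dots,\xi_5)$ in a small cube $[0,\gamma]^5$. The map $\pi$ is linear, with values in a finite-dimensional space of analytic functions.

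By (2) and continuity, every function in the cone $\overline{\pi(\mathcal C)}$ is nonnegative. Let $\mathcal H$ be the set of Hessians at $0$ of those functions in $\overline{\pi(\mathcal C)}$ whose value and gradient vanish at $0$. Every matrix in $\mathcal H$ is copositive.

Conversely, if $M$ is copositive, then $\lim_{\eta\to0}\pi(f_\eta)=\theta M(\xi)+O(|\xi|^3)$, because $\pi$ annihilates the terms multiplied by $K$. So $M\in\mathcal H$.

Thus $\mathcal H$ is the copositive cone of size $5$. It is obtained from $\mathcal C$ by linear images, a closure and a linear section. Therefore $\mathcal C$ is not a spectrahedral shadow. $\square$

## 7. Proof of Theorem 4

The notation here is independent of Sections 3–6. For a large odd integer $T$, put
$$\Lambda=\{1,T,T^2,T^3,T^4\},\qquad g(x)=\sum_{m\in\Lambda}\frac{x^m}{m^2},\qquad\|(x_m)\|^2=\sum_{m\in\Lambda}\frac{x_m^2}{m^2}.$$
Fix $T$ so large that, for real $(\alpha,\beta,\gamma)\ne0$,
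$$\|\alpha+\beta m\|^2\ge3.9\,\beta^2,\qquad\|\alpha+\beta m+\gamma m^2\|^2>8|\alpha\gamma|.\tag{13}$$
To see that this is possible, put $\gamma=\gamma'/T^4$ and let $T\to\infty$. The two quadratic forms tend to $(\alpha+\beta)^2+4\beta^2$ and $(\alpha+\beta)^2+3\beta^2+(\beta+\gamma')^2$, while $8|\alpha\gamma|=8T^{-4}|\alpha\gamma'|$.

For small $\delta>0$, choose a smooth $\varphi$ that vanishes on $(-\infty,1-\delta]$, with $0\le\varphi''\le7.7$ and $\varphi''(1-\delta+\delta^2)=7.7$. On $[-1,1]$ we have $\varphi=O(\delta^2)$ and $0\le\varphi'=O(\delta)$. Put
$$f_\delta(x)=\delta^{-1}+g(x)+\varphi(-x)+\delta^{3/2}(1+x+x^2+x^3).$$

**Failure in rank two.** Take the Gram matrix of the plane unit vectors at angles $0,\ h,\ \pi+\vartheta,\ \pi+\vartheta+h$. Apply $f_\delta$ entrywise and test on $(-1,1,-1,1)/h$. As $h\to0$, the value tends to
$$2f_\delta'(1)-2\frac{d^2}{d\vartheta^2}f_\delta(-\cos\vartheta).$$
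At $\cos\vartheta=1-\delta+\delta^2$, this equals $(6g''(1)+2g'(1)-30.8)\delta+O(\delta^{3/2})$. Since $6g''(1)+2g'(1)\le30$, it is negative for small $\delta$.

**Positivity in rank one.** Suppose that, along a sequence $\delta\to0$, we have $\sum c_ic_jf_\delta(z_iz_j)<0$ with $c\in\mathbb R^4$ and distinct $z_1,\dots,z_4\in[-1,1]$. Put $x_m=\sum c_iz_i^m$, normalized by $\sum_{m=0}^3x_m^2=1$. Then
$$\delta^{-1}x_0^2+\|x\|^2+\delta^{3/2}+\Pi<0,\qquad\text{where }\Pi=\sum c_ic_j\varphi(-z_iz_j).\tag{14}$$
Put $b^2=x_0^2+\|x\|^2$. Inequality (14) is impossible for small $\delta$ if
$$\Pi\ge-O(\delta b+\delta^2).\tag{15}$$

Pass to a subsequence along which the nodes converge. Let $y_1>\dots>y_p$ be the nodes tending to $1$, and $-y_1'<\dots<-y_q'$ those tending to $-1$. Since $\Pi\ne0$, we have $p,q\ge1$ and $y_1,y_1'\ge1-\delta$. By the symmetry $z\mapsto-z$, assume $p\ge q$.

Write the parts of the functional $\psi\mapsto\sum c_i\psi(z_i)$ at these two clusters in Newton form:
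$$\alpha\psi(y_1)+\beta\psi[y_1,y_2]+\gamma\psi[y_1,y_2,y_3],\qquad\alpha'\check\psi(y_1')+\beta'\check\psi[y_1',y_2'].$$
Here $\check\psi(y)=\psi(-y)$, and terms involving absent nodes are omitted. The clusters stay separated from each other and from the other nodes. So Hermite interpolation and the normalization show that the coefficients are bounded, and we may assume they converge.

The number $\Pi$ is twice the result of applying the two functionals to $\varphi(yy')$, one in each variable. At most two derivatives occur, so $\Pi$ is bounded. By (14), $x_0\to0$. There are four cases for $(p,q)$.

*Case $(1,1)$.* Here $\Pi=O(\delta^2)$, so (15) holds.

*Case $(2,1)$.* Here $\Pi=O(\delta|\beta|+\delta^2)$. Let $z_4$ be the remaining node. For $m\in\Lambda$,
$$x_m=\alpha-\alpha'+\beta\,t^m[y_1,y_2]+(c_4z_4)z_4^{m-1}+O(\delta).$$
The three vectors $1$, $t^m[y_1,y_2]$, $z_4^{m-1}$ in $\mathbb R^\Lambda$ have linearly independent limits, because $|\lim z_4|<1$. So $\beta=O(b+\delta)$, and (15) holds.

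*Case $(3,1)$.* In the limit, $\alpha'=-\alpha$ and $x_m=2\alpha+\beta m+\gamma\binom m2$ on $\Lambda$. The normalization gives $(\alpha,\beta,\gamma)\ne0$. Also $\limsup|\Pi|\le7.7|\alpha\gamma|$. So (14) contradicts the second inequality of (13).

*Case $(2,2)$.* Here
$$\Pi=2\beta\beta'\varrho+O(\delta|\alpha|+\delta|\alpha'|+\delta^2),\qquad0\le\varrho\le7.7+O(\delta).$$
In the limit, $\alpha'=-\alpha$ and $x_m=2\alpha+(\beta-\beta')m$ on $\Lambda$. If the limit of $\beta\beta'$ were negative, (13) would give $\|x\|^2\ge15.6|\beta\beta'|$ in the limit, contradicting (14).

Hence $\liminf\Pi\ge0$, and so $\|x\|\to0$. It follows that $\alpha,\alpha'\to0$, and that $\beta,\beta'$ have the same nonzero limit. In particular, $\beta\beta'>0$ eventually. For $m\in\Lambda$,
$$x_m=\alpha-\alpha'+(\beta-\beta')\,t^m[1,y_2]+\beta'(y_2-y_2')\,t^m[1,y_2,y_2']+O(\delta).$$
The limiting vectors $1,m,\binom m2$ are independent, so $\alpha-\alpha'=O(b+\delta)$. Also $\alpha+\alpha'=x_0$. Thus (15) holds.

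Every case is contradictory. So, for small $\delta$, $f_\delta$ preserves the rank-one matrices in $\mathbb P_4([-1,1])$.

**Passing to a polynomial.** Fix such a $\delta$. For $n\le4$ nodes in an interval contained in $[-1,1]$, and any smooth $E$ on that interval, Newton's interpolation formula gives
$$\Big|\sum c_ic_jE(z_iz_j)\Big|\le C\|E\|_{C^6}\sum_{m<n}x_m^2.\tag{16}$$
Take $\eta>0$ small, and let $f$ be a polynomial sufficiently close in $C^9[-1,1]$ to $f_\delta+\eta(1+x+x^2+x^3)$. The rank-two failure persists. By (16), $f$ preserves the rank-one matrices in $\mathbb P_4([-1,1])$.

On $[0,1]$, $f_\delta$ is a polynomial with nonnegative coefficients. So (16) also shows that $f^{(j)}$ preserves the rank-one matrices in $\mathbb P_{4-j}([0,1])$ for $0\le j\le3$. By Lemma 5, $f$ preserves $\mathbb P_4([0,1])$. $\square$
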